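\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\XXXX}{{\mathfrak X}}
\newcommand{\BBBB}{{\mathfrak B}}
\newcommand{\xxi}{{\boldsymbol\xi}}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\mmu}{{\boldsymbol\mu}}
\newcommand{\dd}{{\textup d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
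\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of mixing for dynamical systems\\ driven by stationary noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuksin and Shirikyan proved that a dissipative system driven by a bounded stationary noise with exponentially fading memory is exponentially mixing if its linearisation is approximately controllable. We give a short proof of their theorem, in finite and infinite dimension. A partition of unity splits the conditional law of the noise into finitely many pieces, and on each piece a change of the initial state is compensated by a constant translation of the noise. This gives a Doeblin--Fortet inequality, from which mixing follows directly. The proof uses neither a coupling nor a nonlinear change of variables, and it needs only one derivative of the map defining the system.
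\end{abstract}

\tableofcontents

\section{Introduction}
\label{s-intro}

Let $H$ be a Hilbert space and $E$ a separable Banach space, each of finite or infinite dimension. We study the behaviour as $k\to\infty$ of the laws of trajectories for the system
\begin{equation}\label{system}
u_k=S(u_{k-1},\eta_k),\quad k\ge1;\qquad u_0=v.
\end{equation}
The map $S:H\times E\to H$ is continuously Fr\'echet differentiable, and $\{\eta_k,k\in\Z\}$ is a stationary process in~$E$. Such systems arise when a randomly forced ODE or PDE is observed at integer times; see~\cite[Section~5]{KS25} for examples.

\subsubsection*{System~\eqref{system}}

Throughout the paper, the support~$\KK$ of the law of~$\eta_k$ is compact, and $X\subset H$ is a compact set such that $S(X\times\KK)\subset X$. The system is said to be {\it exponentially mixing\/} if there are a probability measure~$\mu$ on~$X$ and numbers $C,\gamma>0$ such that
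\begin{equation}\label{mixing}
\|\DD(u_k)-\mu\|_L^*\le Ce^{-\gamma k},\quad k\ge0,
\end{equation}
for every $X$-valued random variable~$v$ independent of $\{\eta_k,k\ge1\}$. Here $\|\mu-\nu\|_L^*$ is the supremum of $|\langle f,\mu\rangle-\langle f,\nu\rangle|$ over the functions $f:X\to\R$ with $|f|\le1$ and $\Lip(f)\le1$. It is enough to prove~\eqref{mixing} for non-random $v\in X$, since one can then integrate against the law of~$v$.

For independent~$\eta_k$, the sequence~$\{u_k\}$ is a Markov chain, and its mixing was derived from controllability properties in~\cite{Shi15,KNS20,KZ20}; see also the recent preprint~\cite{NS26}. The first general theorem for noises with memory is due to Kuksin and Shirikyan~\cite{KS25}, who later obtained convergence in total variation for $\dim H<\infty$ in~\cite{KS26}. Gao and Kuksin~\cite{GK26} simplified several parts of the proof and extended it to non-stationary noises; a survey is given in~\cite{Kuk26}. Both~\cite{KS25} and~\cite{GK26} rest on a coupling construction and the method of Kantorovich functional. Our aim is to prove the theorem of~\cite{KS25} by a shorter and more elementary argument.

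\subsubsection*{Assumptions on the process $\{\eta_k\}$}

We regard the past $\eeta_k=(\dots,\eta_{k-1},\eta_k)$ as a sequence indexed by the set~$\Z_-$ of non-positive integers. Let us fix $\iota>1$ and define the distance between two bounded sequences in~$E$ by
$$
\dd(\xxi,\xxi')=\sum_{k\le0}\iota^k\|\xi_k-\xi_k'\|.
$$
The law~$\sigma$ of~$\eeta_k$ does not depend on~$k$, and its support $\EE\subset\KK^{\Z_-}$ is compact. We write $Q(\xxi;\cdot)$, $\xxi\in\EE$, for a version of the conditional law of~$\eta_1$ given $\eeta_0=\xxi$. It is a probability measure on~$\KK$.

\begin{description}\sl
\item[$\boldsymbol{(\eta1)}$] One of the following two properties holds.
\begin{enumerate}[label=\rm(\alph*)]
\item The space~$E$ is finite-dimensional, and $Q(\xxi;\dd y)=p_\xxi(y)\,\dd y$ with a function~$p$ that is Lipschitz on $\EE\times E$.
\item The space~$E$ is a Hilbert space with an orthonormal basis $\{e_j,j\ge1\}$, and the scalar processes $\{(\eta_k,e_j),k\in\Z\}$, $j\ge1$, are mutually independent. For each~$j$, the image of $Q(\xxi;\cdot)$ under the map $y\mapsto(y,e_j)$ has a density $p^j_\xxi(x)$ that is Lipschitz on $\EE\times\R$.
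\end{enumerate}
\item[$\boldsymbol{(\eta2)}$] Given an integer $l\ge1$ and a number $\delta>0$, one can find an integer $s\ge0$ and a number $\e>0$ such that
$$
\IP\bigl\{\|\eta_j\|<\delta\mbox{ for }s<j\le s+l\,\big|\,\eeta_0\bigr\}\ge\e\quad\mbox{almost surely}.
$$
\end{description}

\subsubsection*{Assumptions on the mapping $S$}

We denote by $S_k(u;y_1,\dots,y_k)$ the value~$u_k$ produced by~\eqref{system} when $v=u$ and $\eta_j=y_j$.

\begin{description}\sl
\item[(S1)] For some $k_0\ge1$ and $a\in(0,1)$, we have $\|S_{k_0}(u;0,\dots,0)\|\le a\|u\|$ for all $u\in H$.
\item[(S2)] The map~$S$ is of class~$C^1$ with values in a Hilbert space~$V$ compactly embedded in~$H$, and the image of $D_\eta S(z):E\to H$ is dense for every $z\in X\times\KK$.
\end{description}

\subsubsection*{The main result}

\begin{mt}[Kuksin--Shirikyan]
Under Hypotheses $(\eta1)$, $(\eta2)$, {\rm(S1)}, and~{\rm(S2)}, system~\eqref{system} is exponentially mixing.
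\end{mt}

The general form of this result is Theorem~3.4 of~\cite{KS25}. It allows for noises in Banach spaces with dependent modes and does not require~$S$ to be smoothing. We state it as Theorem~\ref{t-general} and prove it in Sections~\ref{s-average} and~\ref{s-main}.

\begin{remark}
\begin{enumerate}[leftmargin=*]
\item Each of our hypotheses is the same as, or weaker than, its counterpart in~\cite{KS25}. In particular, $S$ is assumed there to be of class~$C^2$, and $(\eta1)$(b) includes two further summability conditions.
\item In~\cite{KS25}, the Main Theorem is presented as a special case of the general one. The latter needs $Q(\xxi;\cdot)$ to be Lipschitz in~$\xxi$ for the total variation distance, whereas in case~(b) only continuity is postulated. We therefore treat this case by a supplementary argument in Section~\ref{s-modes}. That section is not used in the proof of Theorem~\ref{t-general}.
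\end{enumerate}
\end{remark}

\subsubsection*{About the proof}

As in~\cite{KS25}, we work with the Markov chain $(u_k,\eeta_k)$. The difficulty is that nearby trajectories may separate, so that their difference has to be absorbed by a change of the noise; this idea is taken from~\cite{Shi15,KNS20}. In~\cite{KS25}, the change is a nonlinear map $y\mapsto y+\varPhi(u,u',y)$ built from a smooth family of approximate right inverses of~$D_\eta S$. Its effect on the law of the noise is estimated by a Jacobian calculation. The estimate is then turned into a coupling by means of a measurable gluing lemma, and the coupled chain is studied with the help of stopping times.

We do not construct any such map. Near a given point of $X\times\KK$, a single linear operator~$R$ serves as a control, and the corresponding change of the noise is the translation $y\mapsto y-R(u'-u)$. We split the {\it law of the noise\/} by a partition of unity and translate each piece by its own vector. The pieces need not fit together afterwards, and a translation changes a Lipschitz density by an amount proportional to its length. This proves Theorem~\ref{t-average}, which is the new element of the paper. For the transition operator~$P$ of the chain, it gives an inequality of the form
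\begin{equation}\label{DF-intro}
\Lip(Pf)\le q\Lip(f)+C\osc(f),\quad q<1.
\end{equation}

The remaining part of the argument follows a known pattern. Inequalities like~\eqref{DF-intro} go back to Doeblin and Fortet~\cite{DF37}. Hairer and Mattingly~\cite{HM06,HM08} derived them for white-forced PDEs by Malliavin integration by parts, and Steps~4 and~5 in Section~\ref{s-proof} are a compact-space version of their passage from a gradient bound to a contraction in a truncated metric~\cite{HM08}. A related criterion for Brownian forcing, in which a compact part of the linearisation is compensated by finitely many directions of the noise, was recently found by Liu and Lu~\cite{LL26}. No result of the papers mentioned above is used in our proofs.

\subsection*{Notation}

We write $\DD(\eta)$ for the law of~$\eta$, $\langle f,\nu\rangle$ for the integral of~$f$ against~$\nu$, and $\osc(f)=\sup f-\inf f$. The distance $\|\nu-\nu'\|_{\rm var}$ is the supremum of $|\langle g,\nu\rangle-\langle g,\nu'\rangle|$ over Borel functions~$g$ with values in~$[0,1]$. The norm on $H\times E$ is the sum of the two norms. We denote by $(\xxi,y)$ the sequence~$\xxi$ with~$y$ appended on the right, so that
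\begin{equation}\label{concat}
\dd\bigl((\xxi,y),(\xxi',y')\bigr)=\iota^{-1}\dd(\xxi,\xxi')+\|y-y'\|.
\end{equation}

\section{An estimate for averages over the noise}
\label{s-average}

\subsection{Formulation of the estimate}

Let $F\subset E$ be a finite-dimensional subspace. We shall say that a probability measure~$\nu$ on~$\KK$ is {\it $(F,M)$-regular\/} if
\begin{equation}\label{regular}
\biggl|\int\bigl(\psi(y)-\psi(y-w)\bigr)\,\nu(\dd y)\biggr|\le M\|w\|
\end{equation}
for all $w\in F$ and all Borel functions $\psi:E\to[0,1]$. This is a quantitative form of Skorokhod differentiability along~$F$; cf.~\cite{Bog10}.

\begin{lemma}\label{l-density}
Let~$F^\dagger$ be a closed complement of~$F$, let~$\pi$ be the projection to~$F$ along~$F^\dagger$, and let~$\ell$ be the Lebesgue measure on~$F$. Suppose that a probability measure on~$\KK$ has the form
$$
\nu(\dd y)=\nu^\dagger(\dd y^\dagger)\,\rho(y^\dagger,x)\,\ell(\dd x),\quad y=y^\dagger+x\in F^\dagger\dotplus F,
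$$
where~$\nu^\dagger$ is a probability measure and~$\rho$ is $L$-Lipschitz in~$x$. Then~$\nu$ is $(F,M)$-regular with $M=2L\,\ell(\pi\KK)$.
\end{lemma}

\begin{proof}
For $\nu^\dagger$-almost every~$y^\dagger$, the continuous function $\rho(y^\dagger,\cdot)$ vanishes outside~$\pi\KK$. Its difference with its translate by~$w$ is thus bounded by $L\|w\|$ and vanishes outside a set of measure at most $2\ell(\pi\KK)$. The left-hand side of~\eqref{regular} does not exceed the $L^1(\ell)$-norm of this difference, integrated against~$\nu^\dagger$.
\end{proof}

Let $F_1\subset F_2\subset\cdots$ be finite-dimensional subspaces of~$E$. The only assumption on~$S$ needed in this section is the following pointwise condition.

\begin{description}\sl
\item[(LF) Linear feedback.] For each $z\in X\times\KK$, there are an integer~$n$ and a bounded linear operator $R:H\to F_n$ such that $\|D_uS(z)-D_\eta S(z)R\|<1$.
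\end{description}

\begin{theorem}\label{t-average}
Under Hypothesis~{\rm(LF)}, there are $n\ge1$, $q\in(0,1)$, and $C_1>0$ with the following property. Let~$\nu$ be an $(F_n,M)$-regular probability measure on~$\KK$, and let a function $g:H\times E\to[0,1]$ satisfy the inequality
$$
|g(x,y)-g(x',y')|\le A\|x-x'\|+B\|y-y'\|.
$$
Then, for any $u,u'\in X$,
\begin{equation}\label{average}
\biggl|\int\bigl(g(S(u',y),y)-g(S(u,y),y)\bigr)\,\nu(\dd y)\biggr|
\le\bigl(qA+C_1(1+B+M)\bigr)\|u'-u\|.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem~\ref{t-average}}

{\it Step~1: Finitely many controls\/}. Take $z\in X\times\KK$ and the operator~$R$ given by~(LF). By continuity, the norm of $D_uS-D_\eta S\,R$ stays below some number less than~$1$ in a ball around~$z$. This operator, applied to~$h$, is the derivative of the curve $t\mapsto S(u+th,y-tRh)$. Hence the mean value inequality bounds $S(u+h,y-Rh)-S(u,y)$ whenever~$h$ is small and $(u,y)$ lies in the concentric ball of half the radius.

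Since $X\times\KK$ is compact, it is covered by finitely many of these smaller open balls $O_1,\dots,O_N$. We thus obtain $n\ge1$, $q\in(0,1)$, $r>0$, and operators $R_i:H\to F_n$ such that
\begin{equation}\label{local}
\|S(u+h,y-R_ih)-S(u,y)\|\le q\|h\|\quad\mbox{for $(u,y)\in O_i$, $\|h\|\le r$}.
\end{equation}
Let~$\varphi_i$ be the distance to the complement of~$O_i$, and let $c>0$ be the minimum of $\sum_j\varphi_j$ on $X\times\KK$. The functions $\chi_i=\varphi_i/\max\{c,\sum_j\varphi_j\}$ are Lipschitz on $H\times E$, take values in~$[0,1]$, vanish outside~$O_i$, and add up to~$1$ on $X\times\KK$. We set
$$
C_1=r^{-1}+\sum_{i=1}^N\bigl(1+\Lip(\chi_i)\bigr)\|R_i\|.
$$

\smallskip
{\it Step~2: Translation of the pieces\/}. Let $h=u'-u$. The left-hand side of~\eqref{average} is at most~$1$, so we may assume that $\|h\|\le r$. Put
$$
w_i=R_ih,\qquad\psi(y)=g(S(u',y),y),\qquad\alpha_i(y)=\chi_i(u,y).
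$$
The integral in~\eqref{average} is equal to
\begin{equation}\label{split}
\sum_i\int\alpha_i(y)\bigl[\psi(y-w_i)-g(S(u,y),y)\bigr]\nu(\dd y)
+\sum_i\int\alpha_i(y)\bigl[\psi(y)-\psi(y-w_i)\bigr]\nu(\dd y).
\end{equation}
Where $\alpha_i(y)\ne0$, inequality~\eqref{local} shows that the first bracket is bounded in absolute value by $qA\|h\|+B\|w_i\|$. As $\sum_i\alpha_i=1$ on~$\KK$, the first sum is bounded by $(qA+C_1B)\|h\|$.

The integrand in the second sum can be written as
$$
\bigl[(\alpha_i\psi)(y)-(\alpha_i\psi)(y-w_i)\bigr]+\bigl[\alpha_i(y-w_i)-\alpha_i(y)\bigr]\psi(y-w_i).
$$
The vector $w_i\in F_n$ does not depend on~$y$. So, by~\eqref{regular}, the integral of this expression is at most $(M+\Lip(\chi_i))\|w_i\|$ in absolute value. The second sum in~\eqref{split} is therefore bounded by $C_1(1+M)\|h\|$, and~\eqref{average} follows.\qed

\section{Main results}
\label{s-main}

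\subsection{Formulation of the general theorem}

We keep $(\eta2)$ and~(S1), which correspond to (SRZ) and~(GD) in~\cite{KS25}, and replace $(\eta1)$ and~(S2) by the three hypotheses below. Their labels are those of~\cite{KS25}; we omit the clauses that we do not need.

\begin{description}\sl
\item[(SF) Dependence on the past.] For some $C_0>0$ and all $\xxi,\xxi'\in\EE$,
$$
\|Q(\xxi;\cdot)-Q(\xxi';\cdot)\|_{\rm var}\le C_0\,\dd(\xxi,\xxi').
$$
\item[(DLP$'$) Conditional densities.] There are finite-dimensional subspaces $F_1\subset F_2\subset\cdots$ of~$E$, with dense union and closed complements~$F_n^\dagger$, such that for all $n\ge1$ and $\xxi\in\EE$
$$
Q(\xxi;\dd y)=Q_n^\dagger(\xxi;\dd y^\dagger)\,\rho_n(\xxi,y^\dagger,x)\,\ell_n(\dd x),\quad y=y^\dagger+x\in F_n^\dagger\dotplus F_n.
$$
Here $Q_n^\dagger(\xxi;\cdot)$ is the projection of $Q(\xxi;\cdot)$ to~$F_n^\dagger$, $\ell_n$ is the Lebesgue measure on~$F_n$, and~$\rho_n$ is a Lipschitz function.
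\item[(ALC) Controllability of the linearisation.] There are $\varkappa\in(0,1)$ and a finite-dimensional subspace $G\subset H$, with orthogonal projection~$\mathsf P_G$, such that for every $z\in X\times\KK$
$$
\|(I-\mathsf P_G)D_uS(z)\|\le\varkappa,\qquad G\subset\overline{D_\eta S(z)E}.
$$
\end{description}

\begin{theorem}\label{t-general}
Under Hypotheses {\rm(SF)}, {\rm(DLP$'$)}, $(\eta2)$, {\rm(S1)}, and~{\rm(ALC)}, system~\eqref{system} is exponentially mixing.
\end{theorem}

\begin{remark}\label{r-reduction}
Hypothesis~(S2) implies~(ALC). Indeed, the norms of the operators $D_uS(z):H\to V$, $z\in X\times\KK$, are bounded. The images of the unit ball therefore lie in a single compact subset of~$H$, and one can take for~$G$ the span of a finite $\frac12$-net of that subset. Next, $(\eta1)$(a) implies~(DLP$'$) with $F_n=E$. It also implies~(SF), since the densities~$p_\xxi$ vanish outside~$\KK$. Thus Theorem~\ref{t-general} contains case~(a) of the Main Theorem.
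\end{remark}

\subsection{Proof of Theorem~\ref{t-general}}
\label{s-proof}

{\it Step~1: Verification of\/}~(LF). Fix $z\in X\times\KK$ and $\delta>0$. Since $\bigcup_nF_n$ is dense in~$E$, the closure of its image under $D_\eta S(z)$ contains~$G$. Approximating the vectors of a basis of~$G$, we find an integer~$n$ and a linear map $T:G\to F_n$ such that $\|x-D_\eta S(z)Tx\|\le\delta\|x\|$ for $x\in G$. For $R=T\,\mathsf P_GD_uS(z)$, we have at the point~$z$
$$
D_uS-D_\eta S\,R=(I-\mathsf P_G)D_uS+(I-D_\eta S\,T)\,\mathsf P_GD_uS.
$$
The norm of this operator is at most $\varkappa+\delta\|D_uS(z)\|$, which is less than~$1$ for small~$\delta$. So~(LF) holds. From now on, $n$, $q$, and~$C_1$ are the numbers given by Theorem~\ref{t-average}. By~(DLP$'$) and Lemma~\ref{l-density}, all the measures $Q(\xxi;\cdot)$ are $(F_n,M)$-regular with the same~$M$.

\smallskip
{\it Step~2: The transition operator\/}. For a bounded Borel function~$f$ on the compact space $\XXXX=X\times\EE$, we set
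$$
Pf(u,\xxi)=\int f\bigl(S(u,y),(\xxi,y)\bigr)\,Q(\xxi;\dd y).
$$
This makes sense because $(\xxi,y)\in\EE$ for $Q(\xxi;\cdot)$-almost every~$y$. Indeed, the function $\xxi\mapsto\int\dist((\xxi,y),\EE)\,Q(\xxi;\dd y)$ is continuous by~(SF), and its integral against~$\sigma$ equals $\E\dist(\eeta_1,\EE)=0$, so it vanishes on the support of~$\sigma$.

By stationarity, $Q(\eeta_k;\cdot)$ is the conditional law of~$\eta_{k+1}$ given~$\eeta_k$. Successive conditioning shows that, for $\sigma$-almost every~$\xxi$ and all $u\in X$,
\begin{equation}\label{Pk}
P^kf(u,\xxi)=\E\bigl\{f\bigl(S_k(u;\eta_1,\dots,\eta_k),\eeta_k\bigr)\,\big|\,\eeta_0=\xxi\bigr\}.
\end{equation}

\smallskip
{\it Step~3: The Doeblin--Fortet inequality\/}. Fix $\theta<1$ larger than both~$q$ and~$\iota^{-1}$. Choose first $B\ge1$ and then $A\ge1$ so large that
\begin{equation}\label{AB}
\iota^{-1}B+C_0\le\theta B,\qquad qA+C_1(1+B+M)\le\theta A.
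\end{equation}
For $U=(u,\xxi)$ and $U'=(u',\xxi')$, where $u,u'\in H$ and $\xxi,\xxi'$ are any bounded sequences in~$E$, we put
$$
\Delta(U,U')=A\|u-u'\|+B\,\dd(\xxi,\xxi').
$$
Let~$\LL$ be the set of functions $f:\XXXX\to\R$ such that $|f(U)-f(U')|\le\min\{1,\Delta(U,U')\}$. We claim that
\begin{equation}\label{DF}
|Pf(U)-Pf(U')|\le\theta\,\Delta(U,U')\quad\mbox{for $f\in\LL$, $U,U'\in\XXXX$}.
\end{equation}
Since~$P$ does not increase the oscillation, this also gives $P\LL\subset\LL$.

Adding a constant, we may assume that $0\le f\le1$. McShane's formula
$$
f(U')=\min\Bigl\{1,\,\inf_{U\in\XXXX}\bigl(f(U)+\Delta(U,U')\bigr)\Bigr\}
$$
extends~$f$ to all pairs~$U'$ as above, and the extension takes values in~$[0,1]$ and is $1$-Lipschitz for~$\Delta$. Applying Theorem~\ref{t-average} to $g(x,y)=f(x,(\xxi,y))$ and $\nu=Q(\xxi;\cdot)$, we get
$$
|Pf(u,\xxi)-Pf(u',\xxi)|\le\bigl(qA+C_1(1+B+M)\bigr)\|u-u'\|.
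$$
Replacing~$\xxi$ by~$\xxi'$ first in the integrand and then in the measure, we get from~\eqref{concat} and~(SF)
$$
|Pf(u',\xxi)-Pf(u',\xxi')|\le(\iota^{-1}B+C_0)\,\dd(\xxi,\xxi').
$$
In view of~\eqref{AB}, the sum of these two inequalities gives~\eqref{DF}.

\smallskip
{\it Step~4: Decrease of the oscillation\/}. Let $\BBBB=\{U\in\XXXX:\Delta(U,0)\le\frac14\}$, where~$0$ is the pair formed by the zero vector and the zero sequence. By~(S1) and~\eqref{concat}, if~$l$ is a large multiple of~$k_0$, then the continuous function
$$
A\,\|S_l(u;y_1,\dots,y_l)\|+B\,\dd\bigl((\xxi,y_1,\dots,y_l),0\bigr)
$$
is at most~$\frac18$ for $(u,\xxi)\in\XXXX$ and $y_1=\dots=y_l=0$. As~$\XXXX$ is compact, there is $\delta>0$ such that it is at most~$\frac14$ whenever all $\|y_j\|<\delta$. Thus~$l$ consecutive values of the noise with norm less than~$\delta$ bring the chain from any point of~$\XXXX$ into~$\BBBB$.

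Take~$s$ and~$\e$ from~$(\eta2)$ for these~$l$ and~$\delta$, and set $m=s+l$. By~\eqref{Pk}, we have $P^m\mathbf1_\BBBB(u,\xxi)\ge\e$ for $\sigma$-almost every~$\xxi$ and all $u\in X$, hence on a dense subset of~$\XXXX$. Let $f\in\LL$ be normalised so that $0\le f\le1$, and let~$f_-$ and~$f_+$ be its infimum and supremum on~$\BBBB$. Then $f_+-f_-\le\frac12$ and
$$
f_-\mathbf1_\BBBB\le f\le1-(1-f_+)\mathbf1_\BBBB.
$$
It follows that $\e f_-\le P^mf\le1-\e(1-f_+)$ on a dense set, and therefore everywhere, because $P^mf\in\LL$ is continuous. Consequently,
\begin{equation}\label{osc}
\osc(P^mf)\le1-\e/2\quad\mbox{for $f\in\LL$}.
\end{equation}

\smallskip
{\it Step~5: Conclusion\/}. Let $\lambda=\max\{\theta,1-\e/2\}<1$. Inequality~\eqref{osc} and inequality~\eqref{DF} applied to~$P^{m-1}f$ show that $P^m\LL\subset\lambda\LL$. Hence $\osc(P^kf)\le\lambda^{\lfloor k/m\rfloor}$ for $f\in\LL$ and $k\ge0$.

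Every Lipschitz function on~$\XXXX$ is a multiple of an element of~$\LL$. So~$P$ preserves Lipschitz functions and, by uniform approximation, continuous functions. By the Bogolyubov--Krylov theorem, a Markov operator with this property on a compact metric space has an invariant probability measure~$\mmu$. The number $\langle f,\mmu\rangle=\langle P^kf,\mmu\rangle$ lies between the extreme values of~$P^kf$, so that
\begin{equation}\label{gap}
\sup_{U\in\XXXX}|P^kf(U)-\langle f,\mmu\rangle|\le\lambda^{\lfloor k/m\rfloor}\quad\mbox{for $f\in\LL$, $k\ge0$}.
\end{equation}
Finally, let $f:X\to\R$ satisfy $|f|\le1$ and $\Lip(f)\le1$. Then $f/2\in\LL$, and~\eqref{Pk} gives $\E f(u_k)=\int P^kf(v,\xxi)\,\sigma(\dd\xxi)$ for $v\in X$. We arrive at~\eqref{mixing}, where~$\mu$ is the projection of~$\mmu$ to~$X$, $C=2/\lambda$, and $\gamma=m^{-1}\ln(1/\lambda)$.\qed

\subsection{Concluding remarks}

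Inequality~\eqref{gap} says that the chain $(u_k,\eeta_k)$ is itself exponentially mixing, uniformly in the prescribed past. It also yields the two complements to the theorem given in~\cite[Propositions~3.6 and~3.7]{KS25}.

\begin{proposition}
Under the hypotheses of Theorem~\ref{t-general}, there is a stationary process $\{(\hat u_k,\hat\eta_k),k\ge0\}$ such that $\{\hat\eta_k\}$ is distributed as~$\{\eta_k\}$, $\DD(\hat u_k)=\mu$, and $\hat u_k=S(\hat u_{k-1},\hat\eta_k)$ for $k\ge1$. Moreover, for each $s\ge1$ there is~$C_s>0$ such that, for any initial state~$v$ as in~\eqref{mixing},
$$
\|\DD(u_k,\dots,u_{k+s})-\DD(\hat u_0,\dots,\hat u_s)\|_L^*\le C_se^{-\gamma k},\quad k\ge0.
$$
\end{proposition}

\begin{proof}
Apply~\eqref{gap} to functions of~$\xxi$ alone and integrate against~$\sigma$. This shows that the projection of~$\mmu$ to~$\EE$ is~$\sigma$. Let $(\hat u_k,\hat\eeta_k)$ be the Markov chain with transition operator~$P$ and initial law~$\mmu$, and let~$\hat\eta_k$ be the last entry of~$\hat\eeta_k$. This chain is stationary and satisfies the equation. The process~$\{\hat\eta_k\}$ has the same law of the past and the same conditional laws as~$\{\eta_k\}$, so the first assertion holds.

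Now let $f:X^{s+1}\to\R$ satisfy $|f|\le1$ and $\Lip(f)\le1$. Denote by~$\varPhi(U)$ the mean value of $f(u_0,\dots,u_s)$ for the chain issued from~$U$. If a bounded function $\psi(x,U)$ is Lipschitz in~$U$ and in a parameter~$x$, then by~\eqref{DF} so is $(P\psi(x,\cdot))(U)$. Integrating out $u_s,\dots,u_1$ one at a time, we see that $\varPhi\in c_s\LL$, where~$c_s$ does not depend on~$f$. For $v\in X$, the two expectations to be compared are $\int P^k\varPhi(v,\xxi)\,\sigma(\dd\xxi)$ and $\langle\varPhi,\mmu\rangle$, and it remains to use~\eqref{gap}.
\end{proof}

Let us also record what the proof uses. Hypothesis~(DLP$'$) can be replaced by the $(F_n,M_n)$-regularity of the measures~$Q(\xxi;\cdot)$ for each~$n$, and~(ALC) can be replaced by~(LF). The union of the spaces~$F_n$ then need not be dense, as was observed under similar hypotheses in~\cite{GK26}. Instead of~(S1), it suffices that $S_l(\cdot\,;0,\dots,0)\to0$ uniformly on~$X$ as $l\to\infty$.

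\section{Noises with independent modes}
\label{s-modes}

It remains to prove the Main Theorem under~$(\eta1)$(b). The Lipschitz constants of the densities~$p^j$ may now grow with~$j$, so we do not have~(SF) at our disposal. We shall condition on all the modes that are not used as controls and apply the preceding argument to the finitely many others.

\smallskip
{\it Step~1: Splitting of the noise\/}. Let~$F_n$ be the span of $e_1,\dots,e_n$. By Remark~\ref{r-reduction} and Step~1 of Section~\ref{s-proof}, Hypothesis~(LF) holds. Fix the integer~$n$ given by Theorem~\ref{t-average} and write $\eta_k=\tilde\eta_k+\zeta_k$, where $\tilde\eta_k\in F_n$ and $\zeta_k\in F_n^\bot$. These two processes are stationary and independent. We mark with a tilde the objects associated with~$\{\tilde\eta_k\}$ and denote by~$\ZZ$ the support of~$\DD(\zeta_k)$, so that $\widetilde\KK+\ZZ\subset\KK$. The norms of~$\tilde\eta_k$ and~$\zeta_k$ do not exceed~$\|\eta_k\|$, so both processes satisfy~$(\eta2)$ with the same~$s$ and~$\e$ as~$\{\eta_k\}$.

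Since the modes are independent, for almost every pair $(\xxi,\boldsymbol b)$ of pasts of~$\{\tilde\eta_k\}$ and~$\{\zeta_k\}$ we have
$$
\widetilde Q(\xxi;\dd y)=\prod_{j=1}^np^j_{\xxi+\boldsymbol b}(y_j)\,\dd y_j.
$$
By Fubini's theorem, we can fix one~$\boldsymbol b$, in the support of its law, for which this holds for almost every~$\xxi$. We take the right-hand side as our version of~$\widetilde Q$. Each factor is bounded and Lipschitz, so~$\{\tilde\eta_k\}$ satisfies~$(\eta1)$(a) in the space~$F_n$. Hence it satisfies~(SF), and the measures $\widetilde Q(\xxi;\cdot)$ are $(F_n,M)$-regular with a common~$M$.

\smallskip
{\it Step~2: Contraction for frozen modes\/}. For $b\in\ZZ$, we define an operator on functions on $X\times\widetilde\EE$ by
$$
P_bf(u,\xxi)=\int f\bigl(S(u,y+b),(\xxi,y)\bigr)\,\widetilde Q(\xxi;\dd y).
$$
Define $A$, $B$, and~$\LL$ as in Step~3 of Section~\ref{s-proof}, with $X\times\widetilde\EE$ in place of~$\XXXX$. The translate of $\widetilde Q(\xxi;\cdot)$ by~$b$ is an $(F_n,M)$-regular measure on~$\KK$. Applying Theorem~\ref{t-average} to this measure and to $g(x,y)=f(x,(\xxi,y-b))$, we obtain~\eqref{DF} for every~$P_b$, with the same constants. In particular, $P_b\LL\subset\LL$.

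In Step~4 of Section~\ref{s-proof}, we now choose~$l$ and~$\delta$ so that
$$
A\,\|S_l(u;y_1+b_1,\dots,y_l+b_l)\|+B\,\dd\bigl((\xxi,y_1,\dots,y_l),0\bigr)\le\tfrac14
$$
whenever $(u,\xxi)\in X\times\widetilde\EE$ and all the~$y_j$ and~$b_j$ have norm less than~$\delta$. Let $s$, $\e$, $m$, and~$\lambda$ be defined as before. Call a block $(b_1,\dots,b_m)\in\ZZ^m$ {\it good\/} if $\|b_j\|<\delta$ for $s<j\le m$. For a good block, $(\eta2)$ for~$\{\tilde\eta_k\}$ gives $P_{b_1}\cdots P_{b_m}\mathbf1_\BBBB\ge\e$ on a dense set. As in the derivation of~\eqref{osc}, this product maps~$\LL$ to functions of oscillation at most $1-\e/2$. Together with~\eqref{DF}, this shows that
\begin{equation}\label{good}
P_{b_1}\cdots P_{b_m}\LL\subset\lambda\LL\quad\mbox{for every good block}.
\end{equation}

\smallskip
{\it Step~3: Averaging over the frozen modes\/}. Let~$N_k$ be the number of good blocks among $(\zeta_{jm+1},\dots,\zeta_{jm+m})$, $0\le j<\lfloor k/m\rfloor$. By~$(\eta2)$ for~$\{\zeta_k\}$, each block is good with conditional probability at least~$\e$ given the earlier ones. Therefore
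\begin{equation}\label{Nk}
\E\,\lambda^{N_k}\le\bigl(1-\e(1-\lambda)\bigr)^{\lfloor k/m\rfloor}.
\end{equation}
Take $f:X\to\R$ with $|f|\le1$ and $\Lip(f)\le1$. By~\eqref{good}, the random function $f_k=P_{\zeta_1}\cdots P_{\zeta_k}f$ has oscillation at most~$2\lambda^{N_k}$.

Write $u_k(v)$ for the trajectory issued from~$v$. For $v,v'\in X$ and $j\ge0$, let $v_j=S_j(v';\eta_{1-j},\dots,\eta_0)$. By stationarity, $u_{k+j}(v')$ has the same law as $S_k(v_j;\eta_1,\dots,\eta_k)$. We condition on~$\tilde\eeta_0$ and on the whole process~$\{\zeta_i,i\in\Z\}$. This determines~$v_j$, and by independence the conditional law of $(\tilde\eta_1,\dots,\tilde\eta_k)$ is still the one generated by~$\widetilde Q$. Hence
$$
\bigl|\E f(u_k(v))-\E f(u_{k+j}(v'))\bigr|
=\bigl|\E\bigl(f_k(v,\tilde\eeta_0)-f_k(v_j,\tilde\eeta_0)\bigr)\bigr|\le2\,\E\,\lambda^{N_k}.
$$
Since~$X$ is compact, the sequence $\{\DD(u_i(v')),i\ge0\}$ has a weak limit point~$\mu$. Letting $k+j\to\infty$ along the corresponding subsequence, with~$k$ fixed, and using~\eqref{Nk}, we obtain~\eqref{mixing}. This proves the Main Theorem.\qed

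\end{document}
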